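\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\begin{document}

\title{Optimal Parking and Bidirectional Linear Probing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $m$ drivers names a favourite space in a row of $n$ spaces. An attendant, who may put a car on either side of its favourite, parks them all so that the total distance to the favourites is least. This is the optimum table for \emph{bidirectional linear probing}, a hashing scheme introduced by Amble and Knuth in 1974, whose average search cost has been estimated by simulation but not determined.

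We determine it for all $m\le n$. We split the optimisation into one problem for each empty space, count the pieces by the kernel method, and obtain exact formulas for successful search, for unsuccessful search, and for the distribution of the displacement. As the load $\alpha$ tends to one, a search takes about $(\frac12-\frac1\pi)/(1-\alpha)$ probes, a fraction $1-2/\pi$ of the cost of a successful search under ordinary linear probing. The same method gives the exact expected length of the shortest matching of $m$ random points into $n$ random points of an interval.
\end{abstract}

\section{Introduction}

A street has $n$ parking spaces, and each of $m\le n$ drivers picks a favourite, uniformly and independently. An attendant then parks the cars, one to a space. The \emph{displacement} of a car is the number of its space minus the number of its favourite. The attendant minimises the \emph{cost}, which is the sum of the absolute displacements. How far from its favourite does a typical car end up?

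The question comes from hashing. Take $m$ independent uniform keys in $(0,n]$, give the key $x$ the address $\lceil x\rceil$, and store the keys in increasing order in cells $1,\dots,n$. Cells $0$ and $n+1$ stay empty. A search for $x$ probes its address, and then moves right or left according as the key found there is smaller or larger than $x$. It stops at $x$, at an empty cell, or at a key on the other side of $x$. A key with displacement $q$ is found in $|q|+1$ probes, so the best table is the attendant's. Amble and Knuth \cite{AK} introduced this scheme, showed how to keep the table optimal under insertions, and measured its search cost experimentally. Cleary \cite{Cleary} built his compact hash tables on it, and also evaluated them by simulation. To our knowledge the problem of finding the average cost has remained open, even for the leading constant at high load.

One-way probing, by contrast, is well understood. At load $\alpha$ a successful search takes $1+\alpha/(2(1-\alpha))$ probes \cite{Knuth}, and the laws of the total and individual displacements are known \cite{FPV,Janson,Viola}. Other two-sided models have been studied, such as Nadeau's bilateral parking procedures \cite{Nadeau} and linear probing with two hash functions \cite{DDM}. In those models cars are placed one at a time and stay where they are. The difficulty here is that the arrangement is a global optimum.

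One step of our count resembles the way Cameron, Johannsen, Prellberg and Schweitzer \cite{CJPS} count one-way parking sequences by their \emph{defect}, the number of cars that overflow. They remove one space at a time, record the overflow in an extra variable $t$, and solve the resulting equation by cancelling its kernel. We allow the overflow to have either sign. The same kernel counts the stretches between changes of sign, and a factorisation due to Spitzer \cite{Spitzer} then carries out the minimisation.

This gives the exact average costs of successful and unsuccessful search (Theorems~\ref{thm:success} and~\ref{thm:fail}). It also gives the exact distribution of the displacement, in terms of the defective parking numbers (Theorem~\ref{thm:law}). If $m/n\to\alpha\in(0,1)$, the mean number of probes in a successful search tends to
\begin{equation}\label{eq:C}
C(\alpha)=1+\frac{1-\alpha}{\alpha}\sum_{k,l\ge1}\frac{\min(k,l)}{k+l}\cdot\frac{k^k\,l^l}{k!\,l!}\cdot(\alpha e^{-\alpha})^{k+l}.
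\end{equation}
Writing $C^*(\alpha)$ for the corresponding limit for unsuccessful search, we show that
\[
C(\alpha)\sim\Big(\frac12-\frac1\pi\Big)\frac1{1-\alpha}
\qquad\text{and}\qquad
C^*(\alpha)-C(\alpha)\to\frac1\pi
\qquad\text{as }\alpha\to1 .
\]
We also find the limit law of the displacement at high load, and the cost when $n-m$ is of order $\sqrt n$.

If the spaces are scattered at random too, the attendant faces the \emph{random assignment problem} on a line: match $m$ uniform points of $[0,1]$ to distinct points among $n$ others, with least total length. For independent exponential costs the exact mean is the Coppersmith--Sorkin formula, proved in \cite{LW,NPS}. On the line, the case $m=n$ is classical, since the sorted matching is optimal; see \cite{CDS}. For $m<n$ we know only of bounds \cite{AALS} and approximations \cite{ZSO}. Theorem~\ref{thm:match} gives the exact mean as a single sum. When $m/n\to\alpha<1$, it tends to
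\[
\frac1{2(1-\alpha)}\Big(1+\alpha-\frac1{2\pi}\int_0^{2\pi}|1+\alpha e^{i\theta}|\,d\theta\Big).
\]

We end the introduction with the classical observation on which the counting rests; see Karp and Li \cite{KL}. Fix the set of spaces to be used. Let $F_j$ be the number of cars that favour one of the first $j$ spaces, minus the number of those spaces that are used. At least $|F_j|$ cars must cross the line between spaces $j$ and $j+1$. Exactly this many do so if the cars are parked in the order of their favourites. So the attendant may keep the cars in order, the cost is then $\sum_j|F_j|$, and only the empty spaces remain to be chosen.

\section{A Functional Equation}

Let $D(n,m)$ be the sum of the optimal costs over all $n^m$ sequences of favourites. Small values are shown in Table~\ref{tab}. A successful search takes $1+D(n,m)/(m\,n^m)$ probes on average.

\begin{table}[ht]
\centering
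\begin{tabular}{r|rrrrr}
$n$ & $m=2$ & 3 & 4 & 5 & 6\\ \hline
2 & 2\\
3 & 3 & 32\\
4 & 4 & 52 & 516\\
5 & 5 & 78 & 900 & 9280\\
6 & 6 & 110 & 1456 & 16896 & 188160
\end{tabular}
\caption{\label{tab}The total optimal cost $D(n,m)$ for $2\le m\le n\le6$.}
\end{table}

Put $d=n-m$, and let $\xi_j$ be the number of cars that favour space $j$. We call $(\xi_1,\dots,\xi_n)$ a \emph{word}. Its \emph{weight} is $\prod_j1/\xi_j!$, and its \emph{walk} is
\[
X_j=j-(\xi_1+\dots+\xi_j),\qquad 0\le j\le n .
\]
The walk runs from $0$ to $d$ and rises by at most one at each step. The probability of a word is $m!/n^m$ times its weight. If the empty spaces are $t_1<\dots<t_d$ and $H_j=\#\{c:t_c\le j\}$, then $F_j=H_j-X_j$.

We therefore have to approximate $X$ by a nondecreasing sequence. As is usual in isotonic regression, this can be done one level at a time. The next lemma allows arbitrary distances $\gamma_j$ between spaces. Until Section~\ref{sec:match}, they all equal one.

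\begin{lemma}\label{lem:levels}
Let $X_0=0,X_1,\dots,X_n=d\ge0$ be integers with $X_j-X_{j-1}\le1$, and let $\gamma_0,\dots,\gamma_n>0$. For $1\le c\le d$, let $t_c$ be the least $t\in\{1,\dots,n\}$ that minimises
\[
Q_c(t)=\sum_{j<t,\ X_j\ge c}\gamma_j+\sum_{j\ge t,\ X_j<c}\gamma_j .
\]
Then $X_{t_c-1}=c-1$, $X_{t_c}=c$ and $t_1<\dots<t_d$. Among all increasing sequences, this one minimises $\sum_j\gamma_j|H_j-X_j|$, and the minimum is
\begin{equation}\label{eq:levels}
\sum_{c=1}^dQ_c(t_c)+\sum_{j=0}^n\gamma_j\big((-X_j)^++(X_j-d)^+\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $|H_j-X_j|=\sum_{c\in\mathbb Z}|\mathbf 1_{H_j\ge c}-\mathbf 1_{X_j\ge c}|$. Separating the levels $1\le c\le d$ from the others shows that (\ref{eq:levels}) is the cost of any increasing sequence $(t_c)$. It remains to check the stated properties of the least minimisers.

Let $t=t_c$. If $X_{t-1}\ge c$, then $t>1$ and $Q_c(t-1)<Q_c(t)$. If $X_t<c$, then $t<n$ and $Q_c(t+1)<Q_c(t)$. Hence $X_{t-1}<c\le X_t$, which forces $X_{t-1}=c-1$ and $X_t=c$.

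The difference $Q_{c+1}(t)-Q_c(t)$ is nonincreasing in $t$. So for $t<t_c$,
\[
Q_{c+1}(t)-Q_{c+1}(t_c)\ge Q_c(t)-Q_c(t_c)>0 .
\]
Thus $t_{c+1}\ge t_c$, and equality is impossible because $X_{t_c}=c$.
\end{proof}

From now on we use this optimal arrangement, which breaks ties by placing the empty spaces as far left as possible. The choice does not affect $D(n,m)$. Note that $F_{t_c-1}=F_{t_c}=0$. Hence no car is separated from its favourite by an empty space, as the search procedure requires.

By Lemma~\ref{lem:levels}, the time $t_c$ is one at which the walk steps from $c-1$ to $c$. We now count the pieces between two consecutive such times.

\begin{definition}
For $k,l\ge1$, a \emph{swing} of type $(k,l)$ is a word of length $k+l$ with
\[
X_0,\dots,X_{k-1}\ge0,\qquad X_k,\dots,X_{k+l-1}<0,\qquad X_{k+l}=0 .
\]
For such a swing $\sigma$, let $x_\sigma$ be its weight times $u^kv^l$. Put $f(u,v)=\sum_\sigma x_\sigma$.
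\end{definition}

Let $T(z)$ count, by weight and length, the words whose walk first reaches $1$ at its last step. After a first letter $\xi$, such a walk has $\xi$ levels to climb. So $T=ze^T$, and $T$ is the tree function. First passages to level $h$ are counted by $T^h$. We write $U=T(u)$ and $V=T(v)$, and recall that $zT'=T/(1-T)$ and that, by Lagrange inversion,
\begin{equation}\label{eq:lagrange}
[z^k]\frac{T^j}{1-T}=\frac{k^{k-j}}{(k-j)!}\qquad(k\ge1,\ j\in\mathbb Z,\ j\le k).
\end{equation}

For $y\ge0$, define $A_y(u,v)$ in the same way as $f$, but with the walk started at height $y$. Thus $A_0=f$.

\begin{lemma}\label{lem:equation}
Let $A(t)=\sum_{y\ge0}A_yt^y$ and $\Phi(t,V)=\sum_{g,h\ge1}t^gV^h/(g+h)!$. Then
\[
\Big(1-\frac ute^t\Big)A(t)=\frac ut\big(\Phi(t,V)-f\big).
\]
\end{lemma}

\begin{proof}
Remove the first letter. It takes the walk either to a height $i\ge0$, or to a height $-h<0$, from which the rest is a first passage to $0$. Hence
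\begin{equation}\label{eq:rec}
A_y=u\sum_{i=0}^{y+1}\frac{A_i}{(y+1-i)!}+u\sum_{h\ge1}\frac{V^h}{(y+1+h)!}.
\end{equation}
Multiplying by $t^y$ and summing over $y$ gives $A=\frac ut(e^tA-A_0)+\frac ut\Phi(t,V)$.
\end{proof}

When the word is read from right to left, $y$ is the number of cars that overflow. The first sum in (\ref{eq:rec}) is then the recurrence for the defect in \cite{CJPS}.

\section{An Explicit Formula}

The equation of Lemma~\ref{lem:equation} has two unknowns, $A(t)$ and $f$. As in \cite{CJPS}, we remove the first by choosing $t$ so that the kernel $1-ue^t/t$ vanishes.

\begin{lemma}\label{lem:log}
We have $f=\Phi(U,V)$. The series $\Lambda=-\log(1-f)$ is given by
\[
\Lambda=\log\frac{U-V}{u-v}-U-V=\sum_{k,l\ge1}\frac1{k+l}\cdot\frac{k^k\,l^l}{k!\,l!}\,u^kv^l .
\]
\end{lemma}

\begin{proof}
Multiply the equation by $t$ and put $t=U$. This gives $f=\Phi(U,V)$. Summing $\Phi$ along the diagonals $g+h=\text{const}$, and using $U=ue^U$ and $V=ve^V$, we get
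\[
1-f=\frac{Ue^V-Ve^U}{U-V}=e^{U+V}\,\frac{u-v}{U-V}.
\]
This is the first form of $\Lambda$. The operator $\vartheta=u\partial_u+v\partial_v$ satisfies
\begin{equation}\label{eq:theta}
\vartheta(U-V)=\frac{U-V}{(1-U)(1-V)} .
\end{equation}
Therefore
\[
\vartheta\Lambda=\frac1{(1-U)(1-V)}-1-\frac U{1-U}-\frac V{1-V}=\frac U{1-U}\cdot\frac V{1-V},
\]
and (\ref{eq:lagrange}) gives the coefficients.
\end{proof}

This expansion is familiar from the two-part Hurwitz numbers of genus zero \cite{GJ}. The next lemma explains why a logarithm is what we need.

Fix a level $1\le c\le d$, and cut the word at every time when the walk steps from $c-1$ to $c$. We get a first passage to $c$, then a possibly empty sequence of swings, and then a final part that stays at or above $c$. Given real functions $a$ and $b$ on swings, let $Z_c(a,b)$ be the sum of $a$ over the swings before $t_c$ plus the sum of $b$ over the swings after $t_c$.

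\begin{definition}
Put $f_a=\sum_\sigma a(\sigma)x_\sigma$, and for $r\ge1$ let
\[
w_r(a,b)=\frac{r!}{r^r}\Bigg(\sum_{\substack{k+l=r\\k<l}}[u^kv^l]\frac{f_a}{1-f}+\sum_{\substack{k+l=r\\k\ge l}}[u^kv^l]\frac{f_b}{1-f}\Bigg).
\]
Let $p(n,m,r)=\binom mr r^r(n-r)^{m-r}/n^m$ be the probability that $X_r=0$.
\end{definition}

\begin{lemma}\label{lem:cut}
For every $1\le c\le d$,
\[
\E Z_c(a,b)=\sum_{r=1}^m p(n,m,r)\,w_r(a,b).
\]
\end{lemma}

\begin{proof}
We use the factorisation behind Spitzer's identity \cite{Spitzer}. Call $k-l$ the \emph{balance} of a swing of type $(k,l)$. Moving $t$ across a swing changes $Q_c(t)$ by its balance. So $t_c$ splits the sequence of swings at the first minimum of the partial sums of the balances. This is the unique split for which every nonempty final segment of the left part has negative balance, and every initial segment of the right part has nonnegative balance.

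Regard the $x_\sigma$ as commuting indeterminates, and let $P_-$ and $P_+$ count the possible left and right parts. Then $P_-P_+=1/(1-f)$. Every monomial of $\log P_-$ has negative balance, and every monomial of $\log P_+$ has nonnegative balance. These two series are therefore the corresponding parts of $\Lambda$.

Let $\partial_a$ be the derivation with $\partial_ax_\sigma=a(\sigma)x_\sigma$. Sequences of swings, each counted $Z_c(a,b)$ times, have generating function
\[
(\partial_aP_-)P_++P_-(\partial_bP_+)=\frac{\partial_a\log P_-+\partial_b\log P_+}{1-f}.
\]
Since $\partial_a\Lambda=f_a/(1-f)$, the numerator becomes $\sum_r w_r(a,b)\,r^rz^r/r!$ at $u=v=z$.

The first passage and the final part can be chosen independently of the swings. Hence counting words with multiplicity $Z_c(a,b)$ multiplies the generating function of all words ending at height $d$ by this numerator. Such words of length $n-r$ have total weight $(n-r)^{m-r}/(m-r)!$. Extract the coefficient of $z^n$ and multiply by $m!/n^m$.
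\end{proof}

We can now state the two search costs. We write $\Bin(m,x)$ for a binomial random variable.

\begin{definition}
For $r\ge1$, and with $\bar k=\min(k,r-k)$, let
\[
\omega_r=\frac1{r^{r+1}}\sum_{k=1}^{r-1}\binom rk\,\bar k\,k^k(r-k)^{r-k},
\qquad
\eta_r=\frac1{r+1}\sum_{k=1}^{r-1}\P\big(\Bin(r+1,\bar k/r)>\bar k\big).
\]
\end{definition}

\begin{theorem}\label{thm:success}
For $1\le m\le n$, the mean optimal cost is
\[
\frac{D(n,m)}{n^m}=(n-m)\sum_{r=1}^m p(n,m,r)\,\omega_r+2\sum_{j=1}^n\E\big(\Bin(m,j/n)-j\big)^+ .
\]
\end{theorem}

\begin{proof}
For a swing of type $(k,l)$, take $a=k$ and $b=l$. Then $Z_c(a,b)=Q_c(t_c)$. Also $f_a/(1-f)=u\partial_u\Lambda$ and $f_b/(1-f)=v\partial_v\Lambda$, so $w_r(a,b)=\omega_r$ by Lemma~\ref{lem:log}. Now take expectations in (\ref{eq:levels}). Both $-X_j$ and $X_{n-j}-d$ have the law of $\Bin(m,j/n)-j$.
\end{proof}

The first values of $\omega_r$ are $0,\frac14,\frac8{27},\frac{51}{128}$. For example, the two terms of the theorem give $D(4,3)=14+38$ and $D(5,4)=220+680$.

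\begin{theorem}\label{thm:fail}
For $1\le m\le n$, the mean number of probes in a search for a new uniform key is
\[
1+\frac mn+\frac{n-m}n\sum_{r=1}^m p(n,m,r)(\omega_r-\eta_r)+\frac2n\int_0^n\E\big(\Bin(m,x/n)-\lceil x\rceil\big)^+dx .
\]
\end{theorem}

\begin{proof}
Let the new key $x$ have address $j$, and let $\rho_j$ be the number of smaller keys with that address. Given the word and $j$, it is uniform on $\{0,\dots,\xi_j\}$. So $Y_j=X_{j-1}-\rho_j$ is uniform on $\{X_j-1,\dots,X_{j-1}\}$.

The number of keys smaller than $x$, minus the number stored to the left of cell $j$, is $G=H_{j-1}-Y_j$. If cell $j$ is empty, then $G=0$ and there is one probe. If $G\ge1$, the search passes $G$ smaller keys and makes $G+1$ probes. In the remaining case it passes $1-G$ larger keys and makes $2-G$ probes. So the number of probes is always
\[
1+\mathbf 1_{\text{cell $j$ is occupied}}+\#\{c:H_{j-1}<c\le Y_j\}+\#\{c:Y_j+2\le c\le H_{j-1}\}.
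\]
The levels $c\le0$ contribute $(-1-Y_j)^+$, and $-1-Y_j$ is the number of keys smaller than $x$ minus $\lceil x\rceil$. The levels $c>d$ contribute the mirror image $(Y_j-d)^+$. Together they give the integral. A level $1\le c\le d$, summed over $j$ and averaged over the $\rho_j$, contributes $Z_c(a,b)$ with
\[
a(\sigma)=\sum_j\P(Y_j\ge0),\qquad b(\sigma)=\sum_j\P(Y_j\le-2),
\]
where $Y_j$ now refers to the walk of $\sigma$. By Lemma~\ref{lem:cut}, it remains to show that $w_r(a,b)=\omega_r-\eta_r$.

The last letter of a swing of length $r$ is $0$, and it contributes to neither $a$ nor $b$. Reversing the other letters replaces $X_j$ by $-1-X_{r-1-j}$ for $j<r$. This involution exchanges $k$ with $l$ and $a$ with $b$. Hence $f_b(u,v)=f_a(v,u)$, and it suffices to treat $a$.

We have
\[
k-a(\sigma)=\sum_{j:\ X_{j-1}\ge0\ge X_j}\frac{1-X_j}{\xi_j+1}.
\]
Consider a term with $X_{j-1}=g-1$ and $X_j=-h$, so that $\xi_j=g+h$. The letters before $\xi_j$, reversed and followed by a $0$, form an arbitrary first passage to $g$. The letters after $\xi_j$ form a first passage through $h$ levels if $h\ge1$, and a swing if $h=0$. Therefore
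\[
u\partial_uf-f_a=\sum_{g\ge1}U^g\Big(\frac f{(g+1)!}+\sum_{h\ge1}\frac{(h+1)V^h}{(g+h+1)!}\Big)
=\frac{\partial\Phi}{\partial V}(U,V)-(1-f)\sum_{g\ge1}\frac{U^g}{(g+1)!}.
\]
For $k,l\ge1$, let $\delta_{k,l}$ be the coefficient of $u^kv^l$ in $(u\partial_uf-f_a)/(1-f)$. The last sum above does not involve $v$, so $\delta_{k,l}$ is also the coefficient of $u^kv^l$ in
\[
\frac{\partial\Lambda}{\partial V}=-\frac1{U-V}+\frac{(1-V)e^{-V}}{u-v}-1 .
\]
Expand this in powers of $v$, with Laurent series in $u$ as coefficients. Only the first term contains positive powers of $u$. By (\ref{eq:theta}),
\[
\vartheta\Big(-\frac1{U-V}\Big)=\sum_{i\ge0}\frac{U^{-i-1}}{1-U}\cdot\frac{V^i}{1-V}.
\]
With $r=k+l$, equation (\ref{eq:lagrange}) now gives
\[
\delta_{k,l}=\frac1r\sum_{i=0}^l\frac{k^{k+1+i}\,l^{l-i}}{(k+1+i)!\,(l-i)!}=\frac{r^r}{(r+1)!}\,\P\big(\Bin(r+1,k/r)>k\big).
\]
Thus $\omega_r-w_r(a,b)=\frac{r!}{r^r}\sum_{k=1}^{r-1}\delta_{\bar k,r-\bar k}=\eta_r$.
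\end{proof}

\section{Defective Parking Numbers}

Lemma~\ref{lem:cut} also gives the whole distribution of the displacement. Let $\cp(n,m,k)$ be the number of sequences of $m$ favourites among $n$ spaces for which exactly $k$ cars overflow under one-way parking. We set $\cp(n,m,k)=0$ for $k<0$. For $k\ge0$ it is shown in \cite{CJPS} that $\cp(n,m,k)=S(n,m,k)-S(n,m,k+1)$, where $S(n,m,k)=n^m$ if $k\le m-n$, and otherwise $S(n,m,k)$ is the partial Abel sum
\[
\sum_{i=0}^{m-k}\binom mi(n-m+k)(n-m+k+i)^{i-1}(m-k-i)^{m-i}.
\]

\begin{definition}
Take the random walk $X$ for $r$ cars and $r$ spaces. Its \emph{median} $M_r$ is the largest $c$ such that at least half of $X_0,\dots,X_{r-1}$ are at least $c$.
\end{definition}

\begin{theorem}\label{thm:law}
For $q\ne0$, the mean number of cars with displacement $q$ is
\[
(n-m)\sum_{r=1}^m p(n,m,r)\,\P(M_r=q)+\sum_{j=1}^n\P\big(\Bin(m,j/n)=j+|q|\big).
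\]
Moreover, with $s=\lfloor r/2\rfloor$,
\[
\P(M_r=q)=\frac1{r^r}\sum_{\substack{i,j,h\ge0\\ i+j\le r}}\frac{r!}{i!\,j!\,(r-i-j)!}\,\cp(s,i,q+h+i-s)\,\cp(r-1-s,j,h).
\]
\end{theorem}

\begin{proof}
Let $q\ge1$. If $F_j>0$, the cars crossing from $j$ to $j+1$ occupy spaces $j+1,\dots,j+F_j$. So $F_j\ge q$ if and only if space $j+q$ holds a car with displacement at least $q$. Hence $\#\{j:F_j\ge q\}$ cars have displacement at least $q$. In the same way, $\#\{j:F_j\le-q\}$ cars have displacement at most $-q$.

Put $c=X_j+q$. Then $F_j\ge q$ means that either $c\le0$, or $1\le c\le d$ and $j\ge t_c$. Thus
\[
\#\{j:F_j\ge q\}=\#\{j:X_j\le-q\}+\sum_{c=1}^dZ_c(0,b),
\]
where $b(\sigma)$ counts the visits of $\sigma$ to height $-q$.

The series $f_b/(1-f)$ counts sequences of swings with one such visit marked in the first swing. Rotate the word so that it starts at the mark. We get a word of length $r$ whose walk goes from $0$ to $0$ and reaches $q$, and the exponent of $u$ is $\#\{j<r:X_j\ge q\}$. This is a weight-preserving bijection: to invert it, cut the cyclic word at the steps from $q-1$ to $q$. The condition $k\ge l$ says that $M_r\ge q$. Hence $w_r(0,b)=\P(M_r\ge q)$.

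Similarly, putting $c=X_j-q+1$ gives
\[
\#\{j:F_j\le-q\}=\#\{j:X_j\ge d+q\}+\sum_{c=1}^dZ_c(a,0),
\]
where $a(\sigma)$ counts the visits of $\sigma$ to height $q-1$ before its end. The same rotation gives $w_r(a,0)=\P(M_r\le-q)$. The first formula follows from Lemma~\ref{lem:cut} by taking differences in $q$.

For the second formula we use Wendel's identity \cite{Wendel}. For a walk with independent, identically distributed steps and $0\le s\le r-1$, it states that the $(s+1)$th smallest of $X_0,\dots,X_{r-1}$ has the same law, jointly with $X_{r-1}$, as
\begin{equation}\label{eq:wendel}
\max_{0\le j\le s}X_j-\max_{s\le j\le r-1}(X_s-X_j).
\end{equation}
Apply it to Poisson letters and condition on $X_r=0$. For $s=\lfloor r/2\rfloor$, it shows that $M_r$ has the law of (\ref{eq:wendel}).

The first maximum is the number of spaces left empty when the cars favouring $1,\dots,s$ park in those spaces, driving to the right. If there are $i$ such cars, it equals $s-i$ plus their defect. The second maximum is the defect $h$ of the $j$ cars favouring $s+1,\dots,r-1$, when they park in those spaces driving to the left. Summing over $i$, $j$ and $h$ completes the proof.
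\end{proof}

\section{Asymptotics}

We first let $m$ and $n$ grow in proportion. For $0<\alpha<1$, let $R$ be a random integer, independent of the $M_r$, with
\[
\P(R=r)=\frac{1-\alpha}{\alpha}\cdot\frac{r^r}{r!}(\alpha e^{-\alpha})^r,\qquad r\ge1 .
\]
These numbers sum to one by (\ref{eq:lagrange}), since $T(\alpha e^{-\alpha})=\alpha$.

\begin{theorem}\label{thm:load}
Let $n\to\infty$ with $m/n\to\alpha\in(0,1)$. The displacement of a random car converges in law to $M_R$. The mean numbers of probes in successful and unsuccessful searches converge to
\[
C(\alpha)=1+\E\,\omega_R\qquad\text{and}\qquad C^*(\alpha)=1+\alpha+\alpha\,\E(\omega_R-\eta_R).
\]
\end{theorem}

\begin{proof}
Fix $\beta\in(\alpha,1)$. Once $m/n\le\beta$, Markov's inequality for $\beta^{-\Bin(m,j/n)}$ gives
\[
\P\big(\Bin(m,j/n)\ge j+i\big)\le\beta^i(\beta e^{1-\beta})^j\qquad(i\ge0),
\]
and $\beta e^{1-\beta}<1$. So the sums over $j$ in Theorems~\ref{thm:success} and~\ref{thm:law} are bounded, the latter even after summing over $q$. The integral in Theorem~\ref{thm:fail} is bounded too. The same estimate dominates $p(n,m,r)$, which tends to $(\alpha r)^re^{-\alpha r}/r!$. Since $0\le\omega_r\le r$ and $0\le\eta_r\le1$, dominated convergence applies to all three formulas.
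\end{proof}

Writing out $\omega_R$ gives (\ref{eq:C}). The limit $C(\alpha)$ is the same if the table has spare cells at its ends. Indeed, padding the word with zeros cannot raise the cost, and it leaves the terms $Q_c(t_c)$ of (\ref{eq:levels}) unchanged.

Next we let the load tend to one. For one-way probing with the keys kept in order, the displacement multiplied by $1-\alpha$ has limiting tail $e^{-2x}$ \cite{Janson}. Here the limit is a mixture of exponential laws.

\begin{theorem}\label{thm:heavy}
As $\alpha\to1$,
\[
(1-\alpha)C(\alpha)\to\frac12-\frac1\pi,\qquad C^*(\alpha)-C(\alpha)\to\frac1\pi .
\]
Moreover, $(1-\alpha)M_R$ has a symmetric limit law, and for $x>0$,
\[
\P\big((1-\alpha)|M_R|>x\big)\to\frac4\pi\int_0^1\sqrt{1-s^2}\,\exp\Big(-2x\sqrt{1+s^{-2}}\Big)\,ds .
\]
\end{theorem}

\begin{proof}
Put $\varepsilon=1-\alpha$, and let $N$ be a standard normal variable. Since $-\log(\alpha e^{1-\alpha})\sim\varepsilon^2/2$, Stirling's formula shows that $\varepsilon\sqrt R$ converges in law to $|N|$, and that its mean tends to $\sqrt{2/\pi}$. It also gives
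\begin{equation}\label{eq:omega}
\frac{\omega_r}{\sqrt r}\to\int_0^1\frac{\min(x,1-x)}{\sqrt{2\pi x(1-x)}}\,dx=\frac{\pi/2-1}{\sqrt{2\pi}} .
\end{equation}
This proves the first limit. The central limit theorem gives $\eta_r\to1/2$, and the second limit follows from
\[
C^*(\alpha)-C(\alpha)=\alpha-\varepsilon\,\E\,\omega_R-\alpha\,\E\,\eta_R .
\]

For the limit law we pass to the limit in (\ref{eq:wendel}); the resulting description of a Brownian quantile goes back to Dassios \cite{Dassios}. By Donsker's theorem, $M_r/\sqrt r$ converges in law to $M=A_1-A_2$, where $B$ is a Brownian bridge and
\[
A_1=\max_{[0,1/2]}B,\qquad A_2=B(1/2)-\min_{[1/2,1]}B .
\]
The value $y=B(1/2)$ has density $\sqrt{2/\pi}\,e^{-2y^2}$. Given $y$, the $A_i$ are independent maxima of bridges from $0$ to $y$ of duration $1/2$. By the reflection principle, $S_i=2A_i-y$ then has tail $e^{y^2-s^2}$ for $s\ge|y|$. Integrating over $y$, we find that $(S_1,S_2)$ has density
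\[
8\sqrt{2/\pi}\;s_1s_2\min(s_1,s_2)\,e^{-s_1^2-s_2^2}\qquad(s_1,s_2>0).
\]
Hence $M=(S_1-S_2)/2$ is symmetric, and
\[
\P(|M|>x)=8\sqrt{2/\pi}\int_0^\infty s^2e^{-s^2-(s+2x)^2}ds=2e^{-2x^2}\,\E\big[((N-2x)^+)^2\big].
\]

The function $2\E[((N-z)^+)^2]$ of $z\ge0$ is the tail of a law whose $p$th moment is $2\E|N|^p/(p+2)$ for all $p>0$. This is the law of $|N|\sqrt W$, with $W$ uniform on $[0,1]$ and independent of $N$. In polar coordinates, $|N|$ is $|\cos\varphi|$ times an independent Rayleigh variable with tail $e^{-z^2/2}$. The factor $\sqrt W|\cos\varphi|$ is the absolute value of a coordinate of a uniform point in the unit disc, so it has density $\frac4\pi\sqrt{1-s^2}$. Therefore
\[
\P(|M|>x)=\frac4\pi\int_0^1\sqrt{1-s^2}\,e^{-2x^2(1+s^{-2})}\,ds .
\]
Finally, $\varepsilon M_R$ converges in law to $|N|M$ with independent factors, and $\E e^{-b^2/(2N^2)}=e^{-b}$ for $b\ge0$.
\end{proof}

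The ends of the street begin to matter when only about $\sqrt n$ spaces are empty.

\begin{theorem}
Let $n\to\infty$ with $(n-m)/\sqrt n\to y\ge0$, and put $\psi(y)=e^{y^2/2}\int_y^\infty e^{-s^2/2}ds$. Then
\[
\frac{D(n,m)}{n^{m+3/2}}\to\Big(\frac12-\frac1\pi\Big)\,y\,\big(1-y\psi(y)\big)+\frac{(1+y^2)\psi(y)-y}4 .
\]
\end{theorem}

\begin{proof}
We treat the two terms of Theorem~\ref{thm:success} in turn. For $r/n\to x\in(0,1)$, the local limit theorem gives
\[
\sqrt n\,p(n,m,r)\to\frac{e^{-y^2x/(2(1-x))}}{\sqrt{2\pi x(1-x)}} .
\]
For $0<r<n$ the left side is uniformly $O(n/\sqrt{r(n-r)})$. By (\ref{eq:omega}) and dominated convergence, the first term divided by $n^{3/2}$ tends to
\[
\frac y2\Big(\frac12-\frac1\pi\Big)\int_0^1\frac{e^{-y^2x/(2(1-x))}}{\sqrt{1-x}}\,dx .
\]
Substituting $s=(1-x)^{-1/2}$ and integrating by parts shows that the integral is $2-2y\psi(y)$.

The variables $X_{\lfloor nx\rfloor}/\sqrt n$ have bounded second moments. They converge in law to $B_y(x)$, where $B_y$ is a Brownian bridge from $0$ to $y$. So the second term divided by $n^{3/2}$ tends to $2\int_0^1\E(-B_y(x))^+dx$. The mean occupation density of $B_y$ at $-h<0$ is a convolution in time of two Gaussian kernels, and equals $e^{y^2/2}\int_{y+2h}^\infty e^{-s^2/2}ds$. Integrating it against $2h\,dh$ gives $((1+y^2)\psi(y)-y)/4$.
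\end{proof}

\section{Random Spaces}\label{sec:match}

Now take $m$ red and $n$ blue points, independent and uniform in $[0,1]$. Let $L(m,n)$ be the expected least total length of a matching of the red points to distinct blue points.

\begin{theorem}\label{thm:match}
For $1\le m\le n$,
\[
L(m,n)=\frac1{m+n+1}\sum_{j=1}^m\big(2j^2+(n-m)b_j\big)\,\frac{m(m-1)\cdots(m-j+1)}{(n+1)(n+2)\cdots(n+j)},
\]
where
\[
b_j=2j-\tfrac12\big(4j^2+2(-1)^jj+1\big)\,a_{\lfloor j/2\rfloor},\qquad a_i=16^{-i}\binom{2i}i^2 .
\]
\end{theorem}

\begin{proof}
Read the points from left to right, stepping up at a blue point and down at a red one. This gives a uniform walk $X$ with $m+n$ steps from $0$ to $d=n-m$, independent of the gaps $\gamma_0,\dots,\gamma_{m+n}$. Replace the gaps by independent exponential variables of mean one. Their sum is independent of their proportions, so this multiplies the expected length by $m+n+1$. Lemma~\ref{lem:levels} applies, with $t_1,\dots,t_d$ the unused blue points, and the optimal length is (\ref{eq:levels}).

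Give each down step the weight $x=\alpha/(1+\alpha)^2$, where $0<\alpha<1$. Dyck paths then have total weight $1+\alpha$, and walks from $0$ to $d$ have total weight
\[
\Gamma_d=\sum_{i\ge0}\binom{2i+d}ix^i=\frac{(1+\alpha)^{d+1}}{1-\alpha}.
\]
Since $\alpha^j\Gamma_d=x^j\Gamma_{d+2j}$, we have
\begin{equation}\label{eq:extract}
\frac{[x^m]\,\alpha^j\Gamma_d}{[x^m]\,\Gamma_d}=\frac{m(m-1)\cdots(m-j+1)}{(n+1)(n+2)\cdots(n+j)} .
\end{equation}
Walks with a marked visit to $-h$ have weight $x^h\Gamma_h\Gamma_{d+h}=\alpha^h\frac{1+\alpha}{1-\alpha}\Gamma_d$, and the same holds for visits to $d+h$. So the second sum in (\ref{eq:levels}) has generating function
\[
2\Gamma_d\,\frac{1+\alpha}{1-\alpha}\sum_{h\ge1}h\alpha^h=\Gamma_d\sum_{j\ge1}2j^2\alpha^j .
\]
By (\ref{eq:extract}), it remains to show that the mean of each $Q_c(t_c)$ has generating function $\Gamma_d\sum_jb_j\alpha^j$.

A swing now consists of a Dyck path, a down step, a reflected Dyck path and an up step. Swings have total weight $x(1+\alpha)^2=\alpha$. Choose one with probability proportional to its weight. Let $s$ be the sum of its gaps at heights at least $0$, omitting the final time, and let $s'$ be the sum at negative heights. These variables are independent and have the same law. Splitting a Dyck path at its first return shows that $\ell=\E e^{-zs}$ solves the kernel equation
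\begin{equation}\label{eq:ell}
(1+\alpha)(1+z)\,\ell=1+\alpha\ell^2\qquad(\operatorname{Re}z\ge0).
\end{equation}
In particular, $\E s=(1+\alpha)/(1-\alpha)$.

Let $s_i$ and $s_i'$ be the sums of these variables over the first $i$ of $N$ independent swings. The least value of $Q_c$ is $s'_N-\max_{0\le i\le N}(s'_i-s_i)$. Kac's formula \cite{Spitzer} states that $\E\max_{0\le i\le N}S_i=\sum_{i=1}^N\E S_i^+/i$ for a random walk $S$ with integrable steps. So the least value has mean $\sum_{i=1}^N\E\min(s_i,s'_i)/i$. Summing over $N$ with weights $\alpha^N$, we see that the required generating function is $\Gamma_d\Omega$, where
\[
\Omega=\sum_{i\ge1}\frac{\alpha^i}i\,\E\min(s_i,s_i').
\]
Use $2\min(s,s')=s+s'-|s-s'|$ and $|z|=\frac2\pi\int_0^\infty(1-\cos\lambda z)\lambda^{-2}d\lambda$. With $g=\alpha|\E e^{-\mathrm i\lambda s}|^2$, this gives
\[
\Omega=\frac{\alpha(1+\alpha)}{(1-\alpha)^2}-\frac J\pi,\qquad J=\int_0^\infty\log\frac{1-g}{1-\alpha}\,\frac{d\lambda}{\lambda^2}.
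\]

To evaluate $J$, put $z=\mathrm i\lambda$ in (\ref{eq:ell}) and divide by $\ell$. Comparing real and imaginary parts gives $(1+\alpha)^2\big((1+g)^{-2}+\lambda^2(1-g)^{-2}\big)=\alpha/g$, that is,
\[
\lambda=\frac{(1-g)\,\zeta}{(1+\alpha)(1+g)},\qquad \zeta=\sqrt{\frac{(\alpha-g)(1-\alpha g)}g}.
\]
So $g$ decreases from $\alpha$ to $0$ as $\lambda$ increases, and $\alpha-g=O(\lambda^2)$. Integrate by parts, and then change variables using $\zeta^2+(1\pm\alpha)^2=\alpha(1\pm g)^2/g$. We obtain
\[
J=\int_0^\alpha\frac{dg}{(1-g)\lambda}
=(1+\alpha)\int_0^\infty\Bigg(\sqrt{\frac{\zeta^2+(1+\alpha)^2}{\zeta^2+(1-\alpha)^2}}-1\Bigg)\frac{d\zeta}{\zeta^2+(1-\alpha)^2}.
\]
The substitution $\zeta=(1-\alpha)\tan(\theta/2)$ turns this into
\[
J=\frac{\pi(1+\alpha)\big(\mu(\alpha)-1+\alpha\big)}{2(1-\alpha)^2},\qquad
\mu(\alpha)=\frac1\pi\int_0^\pi|1+\alpha e^{\mathrm i\theta}|\,d\theta .
\]
Hence
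\begin{equation}\label{eq:Omega}
\Omega=\frac{(1+\alpha)\big(1+\alpha-\mu(\alpha)\big)}{2(1-\alpha)^2}.
\end{equation}

Parseval's identity for $(1+\alpha e^{\mathrm i\theta})^{1/2}$ gives $\mu(\alpha)=\sum_{i\ge0}a_i\alpha^{2i}/(2i-1)^2$. Taking second differences and using $(2i-1)^2a_{i-1}=4i^2a_i$, we check that
\[
\frac{\mu(\alpha)}{(1-\alpha^2)^2}=\sum_{i\ge0}(2i+1)^2a_i\,\alpha^{2i}.
\]
After multiplication by $(1+\alpha)^3$, the coefficient of $\alpha^j$ is $(4j^2+2(-1)^jj+1)a_{\lfloor j/2\rfloor}$. Since $(1+\alpha)^2/(1-\alpha)^2=1+\sum_{j\ge1}4j\alpha^j$, it follows that $\Omega=\sum_{j\ge1}b_j\alpha^j$.
\end{proof}

The first coefficients are $b_1=\frac12$, $b_2=\frac{11}8$ and $b_3=\frac{17}8$. For $m=1$ we recover the mean distance $(n+3)/(2(n+1)(n+2))$ to the nearest blue point.

\begin{corollary}
If $n\to\infty$ with $m/n\to\alpha\in(0,1)$, then
\[
L(m,n)\to\frac{1+\alpha-\mu(\alpha)}{2(1-\alpha)} .
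\]
\end{corollary}

\begin{proof}
The ratio (\ref{eq:extract}) is at most $(m/n)^j$ and tends to $\alpha^j$. By dominated convergence, $L(m,n)\to\frac{1-\alpha}{1+\alpha}\Omega$. Now use (\ref{eq:Omega}).
\end{proof}

Since $\mu(1)=4/\pi$, this limit is asymptotic to $(1-2/\pi)/(1-\alpha)$ as $\alpha\to1$. Comparing with Theorem~\ref{thm:heavy}, we see that at high load random spaces cost twice as much as evenly placed ones.

\section{Conclusion}

We have found the search costs of optimal bidirectional linear probing, exactly and asymptotically, and the mean of the rectangular assignment problem on an interval. In both problems each unused space is placed by a one-dimensional minimisation, and the root of a kernel counts the pieces between its candidate positions.

Theorem~\ref{thm:success} and the formulas for $C(\alpha)$ hold for every optimal table. The results on unsuccessful search and on individual displacements refer to the tie-breaking rule of Lemma~\ref{lem:levels}; the opposite rule follows by reflection. We have not treated the variance of the total cost, or the number of keys moved by an insertion. These involve the positions of two empty spaces at once, and would need a version of Lemma~\ref{lem:cut} for two levels.

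\end{document}
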